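\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Classification and Exact Number of Multiple Vortices\\ for the Shallow Water Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
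\maketitle

\begin{abstract}
We classify the stationary vortices with bounded circulation which the lake model inherits from the problem
\[
\begin{cases}
-\ep^2\dv\bigl(\frac{\nabla u}{b}\bigr)=b\bigl(u-q\ln\frac1\ep\bigr)_+^p,&\text{in }\Om,\\
u=0,&\text{on }\partial\Om,
\end{cases}
\]
where $p>1$, $\ep>0$ is small, $\Om\subset\R^2$ is a smooth bounded domain and $b,q$ are smooth and positive.

Every such solution consists of finitely many cores with quantized circulation. When $q^2/b$ is a Morse function, we determine all the limits which occur. A local minimum carries at most one core. An interior saddle or maximum carries any number of cores, and so does a maximum along the boundary at which $q^2/b$ increases inwards. The solution with given multiplicities is unique if and only if no interior maximum carries two or more cores, and for generic $q^2/b$ we find the exact number of solutions. A degree formula gives existence at degenerate points.

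Simple vortices at strict local extrema were constructed by Cao and Liu \cite{CL}, and clusters at interior maxima by Cao and Wan \cite{CW1}.
\end{abstract}

\section{Introduction and Main Results}

Consider an ideal fluid in a basin whose horizontal section is a smooth bounded domain $\Om\subset\R^2$ and whose depth is a positive function $b$. For long waves and vanishing Froude number, the horizontal velocity $\mathbf v$ and the surface height $h$ obey the lake equations (see \cite{CHL,R})
\begin{equation}\label{lake}
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla h,\qquad \dv(b\mathbf v)=0 .
\end{equation}

Stationary solutions can be obtained from a stream function. Let $\psi_0<0$ satisfy $\dv(\nabla\psi_0/b)=0$, so that $\mathbf v_0=b^{-1}\curl\psi_0$ is irrotational; here $\curl=(\partial_2,-\partial_1)$. Put $q=-\psi_0$ and $L=\ln\frac1\ep$. If $u$ solves
\begin{equation}\label{P}
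\begin{cases}
-\ep^2\dv\bigl(\frac{\nabla u}{b}\bigr)=b(u-qL)_+^p,&\text{in }\Om,\\
u=0,&\text{on }\partial\Om,
\end{cases}
\end{equation}
then
\begin{equation}\label{flow}
\mathbf v_\ep=\frac{\curl(u-qL)}{b},\qquad h_\ep=-\frac{(u-qL)_+^{p+1}}{(p+1)\ep^2}-\frac{|\mathbf v_\ep|^2}{2}
\end{equation}
is a stationary solution of \eqref{lake} with vorticity $\om_\ep=\ep^{-2}b(u-qL)_+^p$. The components of $\Om_\ep=\{u>qL\}$ are called the \emph{cores}, and the integral of $\om_\ep$ is the \emph{circulation}. Throughout the paper $p>1$, the functions $b,q\in C^\infty(\bar\Om)$ are positive, and
\[
V=q^2/b .
\]

De Valeriola and Van Schaftingen \cite{DV} proved that the least energy solutions of \eqref{P} concentrate at a minimum point of $V$; for the vorticity method see \cite{De,CZZ}. Cao and Liu \cite{CL} placed one core at each of several strict local minima, or maxima, of $V$, and also at strict local minima on $\partial\Om$. For general operators in divergence form, Cao and Wan \cite{CW1} placed any number of cores at one strict interior maximum. In \cite{CW2} they obtained clusters of size $L^{-1/2}$ at an interior critical point, provided that a limit interaction energy has a strict local extremum. This condition fails at a nondegenerate saddle (Lemma \ref{zeros}). Clusters of helices are also constructed in \cite{AMY}.

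In the converse direction, Bartolucci, Jevnikar, Wei and Wu \cite{BJWW} analysed the blow-up for constant $b$ and $q$ under two integral bounds; their description leaves room for spikes of different sizes. Local uniqueness of separated interior vortices is known for the Euler equation, see \cite{CYZ}. To our knowledge, the possible limits for \eqref{P} and the number of solutions with a given limit have not been determined. This is the aim of the present paper.

Let $\mathbf n$ be the outer unit normal. We call a point \emph{admissible} if it belongs to
\[
\cA=\{a\in\Om:\nabla V(a)=0\}\cup\{a\in\partial\Om:\nabla V(a)=-\mu\,\mathbf n(a)\text{ for some }\mu\ge0\}.
\]
The following condition holds for an open and dense set of functions $V$.
\begin{itemize}
\item[(ND)] Each $a\in\cA\cap\Om$ is a nondegenerate critical point of $V$. Each $a\in\cA\cap\partial\Om$ is a nondegenerate critical point of $V|_{\partial\Om}$, and $\nabla V(a)\ne0$.
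\end{itemize}
Under (ND) the set $\cA$ is finite. We write $\cA=\cA_0\cup\cA_1\cup\cA_2$ according to the Morse index of $V$, or of $V|_{\partial\Om}$ at boundary points. Thus $\cA_0$ consists of the local minima of $V$ in $\bar\Om$, and $\cA_2$ of the interior local maxima.

\begin{thm}\label{T1}
Let $\psi_0$, $\mathbf v_0$ be as above and let $V=\psi_0^2/b$ satisfy {\rm(ND)}. Let $k_a\ge0$, $a\in\cA$, be integers, not all zero, with $k_a\le1$ for $a\in\cA_0$. Then for small $\ep$ there is a solution $\mathbf v_\ep,h_\ep\in C^1(\bar\Om)$ of
\[
\begin{cases}
\dv(b\mathbf v_\ep)=0,\quad(\mathbf v_\ep\cdot\nabla)\mathbf v_\ep=-\nabla h_\ep,&\text{in }\Om,\\
\mathbf v_\ep\cdot\mathbf n=\mathbf v_0\cdot\mathbf n\,\ln\frac1\ep,&\text{on }\partial\Om,
\end{cases}
\]
with exactly $\sum k_a$ cores. They have diameter $O(\ep)$, $k_a$ of them shrink to $a$, and
\[
\om_\ep\rightharpoonup-2\pi\sum_{a\in\cA}k_a\frac{\psi_0(a)}{b(a)}\,\de_a\qquad\text{as }\ep\to0 .
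\]
Conversely, these measures are the only limits of the vorticities of flows \eqref{flow} with $u\not\equiv0$ and bounded circulation.
\end{thm}

Theorem \ref{T1} comes from more precise results on \eqref{P}, in which $\dv(\nabla q/b)=0$ is not needed. Let $\mathcal S_\ep(M)$ be the set of classical solutions $u\not\equiv0$ of \eqref{P} with $\int_\Om\om_\ep\le M$. The first result does not use (ND).

\begin{thm}\label{T2}
Let $\ep_n\to0$ and $u_n\in\mathcal S_{\ep_n}(M)$. Along a subsequence, $u_n$ has a fixed number $m\ge1$ of cores. Their diameters are comparable to $\ep_n$, and their distances to each other and to $\partial\Om$ are at least $c/|\ln\ep_n|$. The $j$-th core shrinks to a point $a_j\in\cA$, and its circulation tends to $2\pi q(a_j)/b(a_j)$.
\end{thm}

Assume (ND) and fix $r>0$ such that the discs $\bar B_r(a)$, $a\in\cA$, are disjoint. A solution has \emph{type} $\mathbf k=(k_a)_{a\in\cA}$ if it has $k_a$ cores in each $B_r(a)$ and no other core. By Theorem \ref{T2}, every element of $\mathcal S_\ep(M)$ has a type when $\ep$ is small. For $a\in\cA\cap\Om$ we put
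\begin{equation}\label{Phi}
A=\frac{D^2V(a)}{2V(a)},\qquad
\Phi_a(\xi_1,\dots,\xi_{k_a})=\frac12\sum_jA\xi_j\cdot\xi_j+\sum_{i<j}\ln|\xi_i-\xi_j| .
\end{equation}
For $a\in\cA\cap\partial\Om$ we put $\alpha=\frac{|\nabla V(a)|}{2V(a)}$ and $\beta=\frac{V''(a)}{2V(a)}$, where $V''$ is the second derivative of $V|_{\partial\Om}$ in arc length.

\begin{thm}\label{T3}
Assume {\rm(ND)}. Fix $\mathbf k\ne0$ and $M>2\pi\sum k_aq(a)/b(a)$, and let $N_\ep$ be the number of elements of $\mathcal S_\ep(M)$ of type $\mathbf k$. For all small $\ep$ the following hold.
\begin{enumerate}
\item[(i)] If $k_a\ge2$ for some $a\in\cA_0$, then $N_\ep=0$.
\end{enumerate}
Suppose now that $k_a\le1$ for all $a\in\cA_0$.
\begin{enumerate}
\item[(ii)] $N_\ep\ge1+\sum_{a\in\cA_2}(k_a-1)_+$, and $N_\ep=1$ if and only if $k_a\le1$ for all $a\in\cA_2$.
\item[(iii)] There are finite sets $\Lambda_k\subset(0,1]$, depending only on $k$, with the following property. If, for each $a\in\cA_2$ with $k_a\ge2$, the ratio of the eigenvalues of $D^2V(a)$ is not in $\Lambda_{k_a}$, then
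\[
N_\ep=\prod_{a\in\cA_2,\ k_a\ge2}\nu_a,\qquad k_a\le\nu_a\le k_a!\,,
\]
where $\nu_a$ is the number of critical points of $\Phi_a$ up to permutations.
\item[(iv)] Let $a\in\cA_1$ and let $\hh_1,\dots,\hh_{k_a}$ be the zeros of the Hermite polynomial of degree $k_a$ for the weight $e^{-x^2}$. If $a\in\Om$ and $Ae=-\lambda e$ with $\lambda>0$, $|e|=1$, the cores near $a$ lie at $a+(\lambda L)^{-1/2}(\hh_je+o(1))$. If $a\in\partial\Om$, they lie at distance $(1+o(1))/(2\alpha L)$ from $\partial\Om$, and at arc length $(2\alpha^2|\beta|L^3)^{-1/4}(\hh_j+o(1))$ from $a$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C}
Assume {\rm(ND)} and $\cA_2=\emptyset$. Let $m\ge1$ and $M>2\pi m\max(q/b)$. For small $\ep$, the number of elements of $\mathcal S_\ep(M)$ with $m$ cores is the coefficient of $t^m$ in
\[
(1+t)^{\#\cA_0}(1-t)^{-\#\cA_1}.
\]
Under {\rm(ND)}, the set $\cA_2$ is empty whenever $\dv(\nabla q/b)=0$ and $\Delta(b^{-1/2})\ge0$, for instance for the Euler equation $b\equiv1$.
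\end{cor}

Our last theorem concerns degenerate points. Let $d\in C^\infty(\bar\Om)$ be positive in $\Om$ and equal to $\dist(\cdot,\partial\Om)$ near $\partial\Om$. Let $D$ be relatively open in $\bar\Om$, and suppose that its relative boundary $\partial'D$ does not meet $\cA$. We define
\[
\ind(D)=\deg\Bigl(\nabla V-\eta\frac{\nabla d}{d},\,D\cap\Om,\,0\Bigr)\qquad\text{for small }\eta>0 .
\]

\begin{thm}\label{T4}
Let $D_1,\dots,D_n$ be such sets with disjoint closures. Let $k_l\ge1$ be integers such that, for each $l$, either $\ind(D_l)<0$ or $k_l\le\ind(D_l)$. Then for small $\ep$, \eqref{P} has a solution with exactly $k_l$ cores in each $D_l$ and no other core. The circulation of these solutions is bounded, so Theorem \ref{T2} applies to them.
\end{thm}

\begin{rem}\label{R1}\rm
Strict interior extrema of $V$, and strict local minima of $V$ in $\bar\Om$ lying on $\partial\Om$, have arbitrarily small neighbourhoods of index $1$ (Section 5). For smooth coefficients, Theorem \ref{T4} therefore contains the existence statements of \cite[Theorems 1.4, 1.5]{CL}, and minima and maxima may be mixed. It also gives clusters of any size at a degenerate saddle of negative index. Since $\ind(\bar\Om)=\chi(\Om)$, a domain with at least two holes has solutions with any number of cores, whatever $b$ and $q$ are.

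We do not treat the weaker regularity $b\in C^1$, $q\in C^2$ of \cite{CL}. For the exceptional ratios in (iii) we only have the lower bound (ii). Without (ND), Theorems \ref{T2} and \ref{T4} are not a complete classification; in particular they do not give the clusters of \cite{CW1} at degenerate maxima.
\end{rem}

The proofs have three parts. A virial identity and an inequality for the radial profile show that there are no small cores and no clusters at scales below $1/L$. We then carry out a reduction on the cores alone, in frames which move with them. It gives an exact formula for the reduced equation, which can be differentiated, so that existence and uniqueness are obtained together. Finally we solve the limit equations.

The profile and its nondegeneracy go back to Dancer and Yan \cite{DY}. The electrostatic properties of the Hermite zeros are due to Stieltjes \cite[\S6.7]{Sz} and Calogero \cite{Ca}. Counting vortex equilibria by complex algebraic geometry is an idea of O'Neil \cite{ON}; see also \cite{CN}. For the anisotropic Emden--Fowler equation, the location of bubbles, clusters at maxima and boundary bubbles were studied by Wei, Ye and Zhou \cite{WYZ1,WYZ2}. Our degree formula resembles that of Chen and Lin \cite{ChL} for mean field equations.

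In Section 2 we show that all solutions are approximated by sums of radial profiles. Section 3 contains the reduction, and Section 4 the proofs of Theorems \ref{T1}--\ref{T3} and Corollary \ref{C}. In Section 5 we prove Theorem \ref{T4} and treat general operators in divergence form. Two technical lemmas, which are independent of the rest, are proved in Section 6.

\section{Approximate Solutions}

The constants $c,C>0$ do not depend on $\ep$. When dealing with a sequence $\ep\to0$, we drop its index and pass to subsequences freely. Set
\[
v=\frac u{\sqrt b},\qquad Q=\sqrt V,\qquad W=\sqrt b\,\Delta(b^{-1/2}),\qquad g=b^{\frac{p+3}2},\qquad\psi=v-LQ .
\]
Then \eqref{P} becomes
\begin{equation}\label{Pv}
-\Delta v+Wv=f:=\ep^{-2}g\psi_+^p\quad\text{in }\Om,\qquad v=0\quad\text{on }\partial\Om,
\end{equation}
and $f=\sqrt b\,\om_\ep$. Since $-\Delta+W$ is conjugate to $-\dv(b^{-1}\nabla)$, it is coercive and has a positive symmetric Green function. We normalize it by $(-\Delta+W)G(\cdot,y)=2\pi\de_y$ and put $H=G+\ln|x-y|$. By Lemma \ref{green},
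\begin{gather}
G(x,y)=\ln\Bigl(1+\frac{d(x)}{|x-y|}\Bigr)+O(1),\qquad|\nabla_xG|\le\frac C{|x-y|},\qquad|\nabla_xH|\le\frac C{d(x)},\label{G1}\\
-\partial_{\mathbf n}G(x,y)\ge\Bigl(\frac{c\,d(y)}{|x-y|^2}-C\Bigr)_+\qquad\text{for }x\in\partial\Om.\label{G2}
\end{gather}
The inequality $\ln(1+\frac r{|x-y|})\le\ln(1+\frac rs)+\ln^+\frac s{|x-y|}$ gives, for $F\ge0$ and $r,s>0$,
\begin{equation}\label{log}
\int\ln\Bigl(1+\frac r{|x-y|}\Bigr)F(y)\,dy\le\ln\Bigl(1+\frac rs\Bigr)\|F\|_1+\frac\pi2s^2\|F\|_\infty .
\end{equation}

Let $w$ be the radial solution of $-\Delta w=w_+^p$ in $\R^2$ with $w(0)=1$, and let $I_p=\int w_+^p$. Then $w'<0$ for $r>0$, $w$ vanishes at some $r_0$, and $w=-\frac{I_p}{2\pi}\ln\frac r{r_0}$ for $r\ge r_0$. We use the following fact \cite[\S2.2]{BJWW}: every solution of $-\Delta\tilde w=\tilde w_+^p$ in $\R^2$ with $0<\int\tilde w_+^p<\infty$ is radial about some point. If it attains its maximum $1$ at the origin, it therefore equals $w$.

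\begin{lem}\label{prof}
We have $\int w_+^{p+1}=\frac{p+1}{8\pi}I_p^2$ and $I_p\ge\frac{4\pi}{p+1}$.
\end{lem}
\begin{proof}
The first formula is the Pohozaev identity on $B_{r_0}$. Since $(-rw')'=rw_+^p\le r$, we have $-w'\le r/2$. Hence $I_p=2\pi\int_0^{r_0}rw^p\,dr\ge4\pi\int_0^{r_0}w^p(-w')\,dr=\frac{4\pi}{p+1}$.
\end{proof}

For $z\in\bar\Om$ let
\[
U_z(y)=\theta_z\,w\Bigl(\sqrt{g(z)\theta_z^{p-1}}\,y\Bigr),\qquad\theta_z=2\pi Q(z)/I_p .
\]
Then $-\Delta U_z=g(z)(U_z)_+^p$ and $\int g(z)(U_z)_+^p=2\pi Q(z)$. We fix $R$ such that $U_z(y)<0$ for all $z\in\bar\Om$ and $|y|\ge R/2$.

\begin{prop}\label{blow}
Let $\ep\to0$ and $u\in\mathcal S_\ep(M)$. Along a subsequence, $u$ has $m\ge1$ cores $\Om_1,\dots,\Om_m$. Their centres $z_j=\int_{\Om_j}xf\big/\int_{\Om_j}f$ converge to points $a_j\in\bar\Om$, and
\[
|z_i-z_j|\ge\frac cL\ \ (i\ne j),\qquad d(z_j)\ge\frac cL,\qquad\Om_j\subset B_{R\ep}(z_j),
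\]
\[
\psi(z_j+\ep\,\cdot)\to U_{a_j}\quad\text{in }C^1_{loc}(\R^2).
\]
\end{prop}
\begin{proof}
We have $v=\frac1{2\pi}\int G(\cdot,y)f(y)\,dy$ and $\int f\le C$.

\emph{Step 1. A lower bound for the local mass.} Let $\theta=\max\psi>0$. By \eqref{G1} and \eqref{log} with $s=\ep(1+\theta)^{-p/2}$, we get $\theta\le\max v\le C(L+\ln(1+\theta))$. Hence $v\le CL$ and $f\le\ep^{-3}$. For $x\in\Om_\ep$ and $\gamma\in(0,1)$, \eqref{log} with $s=\ep^{3/2}$ now gives
\[
cL\le v(x)\le C(1+\gamma L)+CL\int_{B_{\ep^\gamma}(x)}f .
\]
Fixing $\gamma$ small, we obtain
\begin{equation}\label{mass}
\int_{B_{\ep^\gamma}(x)}f\ge c\qquad\text{for all }x\in\Om_\ep .
\end{equation}

\emph{Step 2. The distance to the boundary.} By coercivity, $\|v\|_{H^1}^2\le C\int fv\le CL$. Let $X$ be a smooth vector field with $X=\mathbf n$ on $\partial\Om$. Then
\[
\int fX\cdot\nabla v=L\int fX\cdot\nabla Q-\frac1{(p+1)\ep^2}\int\psi_+^{p+1}\dv(gX)=O(L).
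\]
Multiplying \eqref{Pv} by $X\cdot\nabla v$, we thus find $\int_{\partial\Om}|\partial_{\mathbf n}v|^2\le CL$.

Let $x\in\Om_\ep$, and suppose that $\ell=d(x)+\ep^\gamma$ is small. Put $\Sigma=\partial\Om\cap B_{5\ell}(x)$. For $y\in\Om\cap B_{\ep^\gamma}(x)$, the set $\Sigma$ contains an arc of length $d(y)$ on which the distance to $y$ is at most $2d(y)$. By \eqref{G2} and \eqref{mass}, $\int_\Sigma|\partial_{\mathbf n}v|\ge c$. The Cauchy--Schwarz inequality gives $c\le C\ell L$. So $d\ge c/L$ on $\Om_\ep$.

\emph{Step 3. One profile carries the mass of each cluster.} By \eqref{mass}, $\Om_\ep$ is covered by a bounded number of discs of radius $2\ep^\gamma$. We group together those whose mutual distances are $o(1/L)$. This gives $\Om_\ep=\Om_1\cup\dots\cup\Om_m$ with
\[
L\diam\Om_j\to0,\qquad\dist(\Om_i,\Om_j)\ge c/L,\qquad\int_{\Om_j}f\to\mu_j>0 .
\]
Let $x_j\to a_j$ be a maximum point of $\psi$ in $\Om_j$, and let $\theta_j=\psi(x_j)$. By \eqref{G1}, in a disc $B_{c/L}(x_j)$ we have
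\begin{equation}\label{loc}
\psi(x)=\frac1{2\pi}\int_{\Om_j}\ln\frac1{|x-y|}f(y)\,dy+\Gamma_j(x),\qquad|\nabla\Gamma_j|\le CL .
\end{equation}
We compute $\int_{\Om_j}f\,(x-x_j)\cdot\nabla\psi$ in two ways. By \eqref{loc} and symmetrization in $x,y$, it tends to $-\mu_j^2/4\pi$. By integration by parts, it equals $-\frac{2+o(1)}{p+1}\int_{\Om_j}f\psi$. Therefore
\begin{equation}\label{vir}
\int_{\Om_j}f\psi\to\frac{p+1}{8\pi}\mu_j^2 .
\end{equation}
In particular $\theta_j\ge c$.

Put $s=\ep(g(x_j)\theta_j^{p-1})^{-1/2}\le C\ep$ and $w_\ep(y)=\psi(x_j+sy)/\theta_j$. On discs which exhaust $\R^2$ we have $w_\ep\le1=w_\ep(0)$ and
\[
-\Delta w_\ep=\frac{g(x_j+sy)}{g(x_j)}(w_\ep)_+^p+O(\ep^2L).
\]
By the Harnack inequality and elliptic estimates, $w_\ep$ converges in $C^1_{loc}$ to an entire solution $\tilde w\le1=\tilde w(0)$. Moreover $\int_{B_{\rho s}(x_j)}f=\theta_j\bigl(\int_{B_\rho}\tilde w_+^p+o(1)\bigr)$ for each $\rho$. Hence $\theta_j\to\theta^*\in(0,\infty)$ and $\int\tilde w_+^p<\infty$, so that $\tilde w=w$.

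Let $\mu'=\theta^*I_p\le\mu_j$. On the rest of $\Om_j$ we bound $\psi$ by $\theta_j$. Then \eqref{vir} and Lemma \ref{prof} give
\[
\frac{p+1}{8\pi}\mu_j^2\le\frac{p+1}{8\pi}\mu'^2+\theta^*(\mu_j-\mu')\le\frac{p+1}{8\pi}\bigl(\mu'^2+2\mu'(\mu_j-\mu')\bigr).
\]
This says $(\mu_j-\mu')^2\le0$. So $\mu_j=\mu'$, and for some $C_0$ the integral of $f$ over $\Om_j\setminus B_{C_0\ep}(x_j)$ tends to $0$.

\emph{Step 4. Each cluster is a single core.} Suppose that $x\in\Om_j$ and $r=|x-x_j|\gg\ep$. By \eqref{loc},
\[
0<\psi(x)=\theta_j+\frac1{2\pi}\int_{\Om_j}\ln\frac{|x_j-y|}{|x-y|}f(y)\,dy+o(1).
\]
The disc $B_{C_0\ep}(x_j)$ contributes at most $-(\frac{\mu_j}{2\pi}+o(1))\ln\frac r\ep$. By \eqref{log} with $s=\ep$, the rest contributes at most $o(1)\ln\frac r\ep+C$. This is a contradiction. Hence $\Om_j\subset B_{C\ep}(x_j)$. The $C^1$ convergence to $w$ then shows that $\Om_j$ is connected and that $z_j=x_j+o(\ep)$.

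Finally, \eqref{G1} gives $LQ(x_j)+\theta_j=v(x_j)=\frac L{2\pi}\int_{\Om_j}f+O(\ln L)$. Thus $\mu_j=2\pi Q(a_j)$, that is, $\theta^*=\theta_{a_j}$.
\end{proof}

\section{The Reduction}

Fix $m\ge1$. For $Z=(z_1,\dots,z_m)\in\Om^m$ let $\de(Z)$ be the least of the numbers $|z_i-z_j|$, $i\neq j$, and $d(z_j)$. We work on
\[
\mathcal C_\ep=\{Z:\de(Z)\ge L^{-2}\}.
\]
We write $G_{ji}=G$ for $i\ne j$ and $G_{jj}=H$, and $\nabla_1$ for the gradient in the first variable. Given $U_1,\dots,U_m\in C(\bar B_R)$, define for $y\in\bar B_R$
\begin{align*}
f_j(y)&=g(z_j+\ep y)\,U_j(y)_+^p,\\
\Psi_j(y)&=\frac1{2\pi}\sum_i\int_{B_R}G(z_j+\ep y,z_i+\ep y')f_i(y')\,dy'-LQ(z_j+\ep y).
\end{align*}
We look for $U_j$ and $\lambda_j\in\R^2$ such that
\begin{equation}\label{mod}
U_j(y)=\Psi_j(y)+\lambda_j\cdot y\quad\text{in }\bar B_R,\qquad\int yf_j=0,\qquad j=1,\dots,m.
\end{equation}

Let $C_*=\{\phi\in C(\bar B_R):\phi(0)=0\}$. The limit of \eqref{mod} will be the equation $\mathcal T_z=0$, where $\mathcal T_z:C(\bar B_R)\times\R^2\to C_*\times\R\times\R^2$ is given, with $F=g(z)U_+^p$, by
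\[
\mathcal T_z(U,\lambda)=\Bigl(U-U(0)-\lambda\cdot y-\frac1{2\pi}\int\ln\frac{|y'|}{|y-y'|}F(y')\,dy',\ \ \frac1{2\pi}\int F-Q(z),\ \ \int yF\Bigr).
\]
Note that $\mathcal T_z(U_z,0)=0$. Since $p>1$, the derivative of $\mathcal T_z$ is uniformly continuous on bounded sets.

\begin{lem}\label{inv}
The derivative $D\mathcal T_z(U_z,0)$ is invertible, uniformly for $z\in\bar\Om$.
\end{lem}
\begin{proof}
It is a compact perturbation of the isomorphism $(\phi,\lambda)\mapsto(\phi-\phi(0),\phi(0),\lambda)$, and it depends continuously on $z$. So it is enough to prove that it is injective.

Let $(\phi,\lambda)$ be in the kernel, and put $\Pi=pg(z)(U_z)_+^{p-1}$. The first equation extends $\phi$ to a solution of $-\Delta\phi=\Pi\phi$ in $\R^2$. The second says $\int\Pi\phi=0$, so $\phi-\lambda\cdot y$ is bounded. We expand $\phi$ in angular Fourier modes.

The mode $0$ is a multiple of $\frac2{p-1}U_z+rU_z'$, which is unbounded. So it vanishes. The modes of order $1$ are multiples of $U_z'$, which tends to $0$ at infinity. So $\lambda=0$. For a mode $\phi_n$ with $n\ge2$, the quotient $\chi=\phi_n/U_z'$ tends to $0$ as $r\to0$ and as $r\to\infty$, and
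\[
\bigl(r(U_z')^2\chi'\bigr)'=(n^2-1)r^{-1}(U_z')^2\chi .
\]
Hence $\chi=0$ by the maximum principle. Thus $\phi=e\cdot\nabla U_z$ for some $e\in\R^2$. The third equation gives $0=\int y\Pi\phi=-2\pi Q(z)e$.
\end{proof}

\begin{prop}\label{red}
There is $\rho_0>0$ such that, for small $\ep$ and $Z\in\mathcal C_\ep$, \eqref{mod} has a unique solution with $\|U_j-U_{z_j}\|_\infty+|\lambda_j|\le\rho_0$ for all $j$. It is $C^1$ in $Z$, and
\begin{equation}\label{est}
\|U_j-U_{z_j}\|_\infty\le C\frac{\ln L}L,\qquad\|D_ZU_j\|_\infty\le C\Bigl(1+\frac1{L\de(Z)}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
System \eqref{mod} is equivalent to $\mathcal T=0$, where
\[
\mathcal T_j=\Bigl(U_j-U_j(0)-\lambda_j\cdot y-\Psi_j+\Psi_j(0),\ \ \frac{\Psi_j(0)-U_j(0)}L,\ \ \int yf_j\Bigr).
\]
We have
\[
G(z_j+\ep y,z_j+\ep y')=L-\ln|y-y'|+H(z_j+\ep y,z_j+\ep y').
\]
By Lemma \ref{green}, the kernels $G_{ji}(z_j+\ep y,z_i+\ep y')$ are $O(\ln L)$, and their $Z$-derivatives are $O(1/\de(Z))$. The $y$-derivatives of the kernels and of their $Z$-derivatives are $O(\ep L^4)$.

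It follows that, on bounded sets, $\mathcal T_j-\mathcal T_{z_j}(U_j,\lambda_j)$ and its derivative in $(U,\lambda)$ are $O(\ln L/L)$, and that $\partial_Z\mathcal T=O(1+1/(L\de(Z)))$. Lemma \ref{inv}, the contraction principle and the implicit function theorem give the result.
\end{proof}

From now on $U_j$, $f_j$, $\lambda_j$ denote this solution. Then $U_j<0$ for $R/2\le|y|\le R$, and
\[
\kappa_j:=\frac1{2\pi}\int f_j=Q(z_j)+O\Bigl(\frac{\ln L}L\Bigr).
\]
Define
\begin{align*}
K(Z)&=\sum_j\int\Bigl(LQf_j+\frac p{p+1}g^{-\frac1p}f_j^{1+\frac1p}\Bigr)dy-\frac1{4\pi}\sum_{i,j}\iint G\,f_j(y)f_i(y')\,dy\,dy',\\
\cF_j(Z)&=\int\Bigl(Lf_j\nabla Q-\frac{(U_j)_+^{p+1}}{p+1}\nabla g\Bigr)dy-\frac1{2\pi}\sum_i\iint\nabla_1G_{ji}\,f_j(y)f_i(y')\,dy\,dy'.
\end{align*}
Here $Q$, $g$ and their gradients are evaluated at $z_j+\ep y$, and the kernels at $(z_j+\ep y,z_i+\ep y')$. By Lemma \ref{green}, $\cF=(\cF_1,\dots,\cF_m)$ is $C^1$.

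\begin{prop}\label{corr}
We have $\nabla_{z_j}K=\cF_j$ and $2\pi\kappa_j\lambda_j=\ep\cF_j$. For small $\ep$, each zero $Z\in\mathcal C_\ep$ of $\cF$ gives a solution $u_Z$ of \eqref{P} with bounded circulation and exactly $m$ cores, whose centres are $z_1,\dots,z_m$. Conversely, the solutions in Proposition \ref{blow} are of the form $u_Z$ when $\ep$ is small.
\end{prop}
\begin{proof}
The variation of $K$ with respect to $f_j$ is $(U_j)_+-\Psi_j$, which equals $\lambda_j\cdot y$ where $U_j>0$. Since $D_Zf_j=0$ where $U_j\le0$, and $\int y\,D_Zf_j=0$, only the explicit dependence on $Z$ contributes to $\nabla K$. By the symmetry of $G$ and $H$, this contribution is $\cF$.

Next, multiply the gradient of \eqref{mod} by $f_j$ and integrate. The left side becomes $-\frac\ep{p+1}\int(U_j)_+^{p+1}\nabla g$. On the right side, the term coming from $\ln|y-y'|$ vanishes by antisymmetry. This gives $2\pi\kappa_j\lambda_j=\ep\cF_j$.

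Let $\cF(Z)=0$, and put $v(x)=\frac1{2\pi}\sum_i\int G(x,z_i+\ep y')f_i(y')\,dy'$ and $\psi=v-LQ$. Then $\psi(z_j+\ep y)=U_j(y)$ on $B_R$. So $v$ solves \eqref{Pv} provided that $\psi<0$ outside the discs $B_{R\ep}(z_j)$. If $|x-z_j|\ge L^{-3}$ for all $j$, then $v(x)\le C\ln L<LQ(x)$. If $R\le|y|\le L^{-3}/\ep$, then \eqref{G1} and \eqref{est} give
\begin{align*}
\psi(z_j+\ep y)&=U_j(0)+\frac1{2\pi}\int\ln\frac{|y'|}{|y-y'|}f_j(y')\,dy'+O\Bigl(\frac1L\Bigr)\\
&=U_{z_j}(y)+o(1)\ln(2+|y|)<0 .
\end{align*}
Thus $u_Z=\sqrt b\,v$ is a solution. By \eqref{mod}, $U_j-U_{z_j}\to0$ in $C^1$, so each disc contains exactly one core.

Conversely, in Proposition \ref{blow} the functions $\psi(z_j+\ep\,\cdot)$ solve \eqref{mod} with $\lambda_j=0$. The uniqueness in Proposition \ref{red} applies to them.
\end{proof}

We finish with the expansion of $\cF$. For $a\in\bar\Om$ we use the conformal chart of Lemma \ref{green}, in which $a=0$. We put $\iota=0$ if $a\in\Om$ and $\iota=1$ if $a\in\partial\Om$. In the second case points are written $(s,t)$, the domain is $\{t>0\}$, and $\bar y$ is the reflection of $y$ in $\{t=0\}$. Let
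\[
\bI(x,y)=\frac{x-y}{|x-y|^2}-\iota\,\frac{x-\bar y}{|x-\bar y|^2},
\]
where the first term is omitted if $x=y$.

\begin{lem}\label{exp}
Uniformly on $\mathcal C_\ep$,
\begin{equation}\label{F1}
P_j:=\frac{\cF_j}{2\pi\kappa_j}=L\nabla Q(z_j)-\sum_i\kappa_i\nabla_1G_{ji}(z_j,z_i)+O(1).
\end{equation}
Suppose that the $z_j$ with $j\in J$ are close to $a$ and that the others stay away from them. Regard $P_j$ as a covector at $z_j$. In the chart at $a$ we have
\begin{equation}\label{F2}
P_j=L\nabla Q(z_j)+\sum_{i\in J}\kappa_i\bI(z_j,z_i)+\mathcal E_j,\qquad\mathcal E_j=O(1),\qquad j\in J .
\end{equation}
If $\de(Z)\ge c/L$, then also $D_Z\kappa_i=O(1)$ and $D_Z\mathcal E_j=O(\ln L)$.
\end{lem}
\begin{proof}
Insert \eqref{par} in the definition of $\cF_j$. In the term with $\nabla Q$ and in the explicit logarithmic terms, we replace $z_j+\ep y$ and $z_i+\ep y'$ by $z_j$ and $z_i$. By \eqref{est}, the error and its $Z$-derivative are at most $\ep$ times a power of $L$. The remaining kernels are $\nabla_1\mathcal R$ and smooth functions, and they are bounded. This proves \eqref{F1} and \eqref{F2}.

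If $\de(Z)\ge c/L$, then $D_Zf_i=O(1)$ by \eqref{est}. The $Z$-derivative of $\nabla_1\mathcal R$ is $O(\ln L)$ by \eqref{R2}: we use the first inequality there for $i\ne j$ and the second for $i=j$.
\end{proof}

\section{Proof of Main Results}

We first locate the zeros of $\cF$. The general weights in the next lemma will be needed in Section 5.

\begin{lem}\label{apr}
Let $\ep\to0$ and $Z\in\mathcal C_\ep$. Let $0\le\gamma_{ji}\le C$, with $\gamma_{ji}\ge c$ when $i\le j$, and suppose that
\[
L\nabla Q(z_j)-\sum_i\gamma_{ji}\nabla_1G_{ji}(z_j,z_i)=O(1),\qquad j=1,\dots,m .
\]
Then all limit points of the $z_j$ are admissible, and $\liminf L\de(Z)>0$.
\end{lem}
\begin{proof}
We may assume that $Z$ converges. Let $a$ be one of the limits and $J=\{j:z_j\to a\}$. In the chart at $a$,
\begin{equation}\label{bal}
L\nabla Q(z_j)+\sum_{i\in J}\gamma_{ji}\bI(z_j,z_i)=O(1),\qquad j\in J .
\end{equation}
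If $\iota=1$, the two components of $\bI(z_j,z_i)$ are, for $i\ne j$,
\begin{equation}\label{comp}
\frac{4t_it_j(s_j-s_i)}{|z_j-z_i|^2|z_j-\bar z_i|^2},\qquad\frac{t_j-t_i}{|z_j-z_i|^2}-\frac{t_j+t_i}{|z_j-\bar z_i|^2},
\end{equation}
and $\bI(z_j,z_j)=-e_2/(2t_j)$.

Let $e$ be any unit vector if $\iota=0$, and let $e\in\{e_1,-e_1,-e_2\}$ if $\iota=1$. If $j\in J$ maximizes $e\cdot z_j$, then $e\cdot\bI(z_j,z_i)\ge0$ for all $i\in J$. So \eqref{bal} gives $e\cdot\nabla Q(a)\le0$ for all these $e$, which means $a\in\cA$. For $\iota=1$ and $e=-e_2$, the term $i=j$ also shows that $\min_Jt_j\ge c/L$. Hence the reflected parts of $\bI$ are $O(L)$.

Suppose that $L|z_l-z_{l'}|\to0$ for some $l\ne l'$ in $J$. Among the points at distance $o(1/L)$ from $z_l$, choose $z_i,z_j$ with $i<j$ which are farthest apart. Project the $j$-th equation on the direction of $z_j-z_i$. The unreflected terms from this group are nonnegative, and the $i$-th one is at least $c/|z_i-z_j|\gg L$. All other terms are $O(L)$. This is impossible.
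\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Combine Propositions \ref{blow} and \ref{corr}, formula \eqref{F1} and Lemma \ref{apr}. The circulation of the $j$-th core is $\int_{\Om_j}f/\sqrt b$, which tends to $2\pi q(a_j)/b(a_j)$.
\end{proof}

For the rest of this section we assume (ND) and fix $\mathbf k$. We split the indices $1,\dots,m=\sum k_a$ into sets $J_a$ with $k_a$ elements. For $j\in J_a$ we rescale in the chart at $a$:
\[
\begin{array}{lll}
a\in\Om:&z_j=L^{-1/2}\xi_j,&\hat P_j=L^{-1/2}P_j/Q(a),\\[3pt]
a\in\partial\Om:&z_j=(L^{-3/4}\sigma_j,\,L^{-1}\tau_j),&\hat P_j=(L^{-1/4}P_{j,1},\,L^{-1}P_{j,2})/Q(a).
\end{array}
\]
Let $\mathcal M$ be the open set of rescaled configurations in which $\tau_j>0$ and, within each $J_a$, the $\xi_j$ or the $\sigma_j$ are distinct.

Note that $A=D^2Q(a)/Q(a)$, and that in the boundary chart $\alpha=Q_t(0)/Q(0)$ and $\beta=Q_{ss}(0)/Q(0)$. Differentiation in a rescaled variable gains at least a factor $L^{-1/2}$. So Lemma \ref{exp} shows that, on compact subsets of $\mathcal M$, $\kappa_j\to Q(a)$ in $C^1$ and $\mathcal E_j$ is bounded in $C^1$. With \eqref{F2} and \eqref{comp} we obtain
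\begin{equation}\label{conv}
\hat P\to P^0\quad\text{in }C^1_{loc}(\mathcal M),
\end{equation}
where, with sums over $i\in J_a\setminus\{j\}$,
\begin{align}
P_j^0&=A\xi_j+\sum_i\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^2}=\nabla_{\xi_j}\Phi_a&&\text{if }a\in\Om,\label{Pi}\\
P_j^0&=\Bigl(\beta\sigma_j+\sum_i\frac{4\tau_i\tau_j}{(\sigma_j-\sigma_i)^3},\ \ \alpha-\frac1{2\tau_j}\Bigr)&&\text{if }a\in\partial\Om.\label{Pb}
\end{align}

The next lemma shows that no other scale occurs.

\begin{lem}\label{cpt}
Let $\ep\to0$, $Z\in\mathcal C_\ep$, $\cF(Z)=0$, and $z_j\to a$ for $j\in J_a$. Then the rescaled configurations eventually stay in a compact subset of $\mathcal M$. The zero set of $P^0$ is compact as well.
\end{lem}
\begin{proof}
\emph{Step 1.} Let $a\in\partial\Om$. By Lemma \ref{apr}, $t_j\ge c/L$. If $t_j$ is the largest of these numbers in $J_a$, the second component of \eqref{F2} gives $LQ_t(z_j)\le C/t_j+C$. Since $\alpha>0$, all the $\tau_j$ lie between two positive constants.

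We claim that $L|z_i-z_j|\to\infty$ for $i\ne j$ in $J_a$. If not, take a maximal group of $n\ge2$ points whose mutual distances are $O(1/L)$. Translate them horizontally and multiply by $L$. By Lemma \ref{apr} they converge to distinct points $\eta_1,\dots,\eta_n$ with heights $\tau_1,\dots,\tau_n>0$. The other points contribute $o(L)$ to \eqref{F2}, so
\[
\alpha e_2+\sum_{i\ne j}\frac{\eta_j-\eta_i}{|\eta_j-\eta_i|^2}-\sum_i\frac{\eta_j-\bar\eta_i}{|\eta_j-\bar\eta_i|^2}=0,\qquad j=1,\dots,n.
\]
Summing the second components, and using $n\ge2$, we get
\[
n\alpha=\sum_{i,j}\frac{\tau_i+\tau_j}{|\eta_j-\bar\eta_i|^2}>\sum_j\frac1{2\tau_j}.
\]
Now take the scalar product with $\eta_j$ and sum. Since $\eta_j\cdot(\eta_j-\bar\eta_i)+\eta_i\cdot(\eta_i-\bar\eta_j)=|\eta_j-\bar\eta_i|^2$, we get
\[
\alpha\sum_j\tau_j=\frac{n^2}2-\frac{n(n-1)}2=\frac n2 .
\]
Thus $\sum\tau_j\sum\tau_j^{-1}<n^2$, contrary to the Cauchy--Schwarz inequality. The claim follows. In particular $|z_j-z_i|$ and $|z_j-\bar z_i|$ are both $(1+o(1))|s_j-s_i|$.

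\emph{Step 2.} Consider \eqref{F2} if $a\in\Om$, and its first component if $a\in\partial\Om$. In both cases the rescaled equation has the form
\begin{equation}\label{gen}
Bx_j+\sum_{i\in J_a\setminus\{j\}}\gamma_{ji}\frac{x_j-x_i}{|x_j-x_i|^n}=o(1+|x_j|),\qquad c\le\gamma_{ji}\le C .
\end{equation}
Here $(x_j,B,n)=(\xi_j,A,2)$ or $(\sigma_j,\beta,4)$, so $B$ is invertible.

Suppose that $\rho=\max|x_j|\to\infty$. Let $x^*\ne0$ be one of the limits of $x_j/\rho$. Among the indices with $x_j/\rho\to x^*$, let $j$ maximize $Bx^*\cdot x_j$. The scalar product of the left side of \eqref{gen} with $Bx^*$ is then at least $\rho(|Bx^*|^2+o(1))$, a contradiction. So the $x_j$ are bounded. If several of them have the same limit, we take two of these which are farthest apart and project \eqref{gen} on their difference, as in Lemma \ref{apr}. This is again a contradiction.

Step 2 also applies to sequences of zeros of $P^0$, for which $\tau_j=1/(2\alpha)$.
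\end{proof}

The equations $P^0=0$ for different points $a$ are independent of each other.

\begin{lem}\label{zeros}
Consider the block of $P^0$ which belongs to $a$. If $k_a=1$, it has a unique zero, which is nondegenerate. If $k_a\ge2$ and $a\in\cA_0$, it has no zero. If $a\in\cA_1$, it has exactly one zero up to permutations. This zero is nondegenerate, and it is given by
\[
\xi_j=\lambda^{-1/2}\hh_je,\qquad\text{respectively}\qquad\sigma_j=(2\alpha^2|\beta|)^{-1/4}\hh_j,\quad\tau_j=\frac1{2\alpha}.
\]
\end{lem}
\begin{proof}
The case $k_a=1$ is clear. Let $a\in\Om$, and let $e'$ be an eigenvector of $A$ with positive eigenvalue. If $j$ maximizes $e'\cdot\xi_j$, then $P_j^0=0$ gives $e'\cdot\xi_j\le0$. Using $-e'$ as well, we get $e'\cdot\xi_j=0$ for all $j$. At a minimum this forces $k_a=1$.

At a saddle with eigenvalues $-\lambda<0<\lambda'$, it gives $\xi_j=x_je$ with $x_j\in\R$. At such a configuration, the Hessian of $\Phi_a$ on the variation $(X_je+Y_je')_j$, with $|e'|=1$, is
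\[
-\lambda\sum_jX_j^2-\sum_{i<j}\frac{(X_i-X_j)^2}{(x_i-x_j)^2}+\lambda'\sum_jY_j^2+\sum_{i<j}\frac{(Y_i-Y_j)^2}{(x_i-x_j)^2}.
\]
This form is nondegenerate and indefinite. The restriction of $\Phi_a$ to the convex set $\{x_1<\dots<x_{k_a}\}$ is strictly concave, so it has at most one critical point. Stieltjes' identity $\sum_{i\ne j}(\hh_j-\hh_i)^{-1}=\hh_j$ \cite[\S6.7]{Sz} provides one.

Let $a\in\partial\Om$. Then $\tau_j=1/(2\alpha)$, and $\sigma$ is a critical point of
\[
\frac\beta2\sum_j\sigma_j^2-\frac1{2\alpha^2}\sum_{i<j}(\sigma_i-\sigma_j)^{-2}.
\]
If $\beta>0$, the argument used for $e'$ gives $k_a=1$. If $\beta<0$, this function has negative definite Hessian, so it has at most one critical point with $\sigma_1<\dots<\sigma_{k_a}$. Calogero's identity $\sum_{i\ne j}2(\hh_j-\hh_i)^{-3}=\hh_j$ \cite{Ca} provides one. The Jacobian of \eqref{Pb} is block triangular with invertible diagonal blocks.
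\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\mathcal U\Subset\mathcal M$ be a neighbourhood of the zero set of $P^0$ which is invariant under permutations within each $J_a$. By Theorem \ref{T2}, Proposition \ref{corr}, Lemma \ref{cpt} and \eqref{conv}, for small $\ep$ every element of $\mathcal S_\ep(M)$ of type $\mathbf k$ comes from a zero of $\hat P$ in $\mathcal U$. Indeed, a sequence of exceptions would contradict these results. Conversely, every zero of $\hat P$ in $\mathcal U$ gives such an element, by the choice of $M$. Two zeros give the same solution exactly when they differ by a permutation, because the $z_j$ are the centres of the cores.

With Lemma \ref{zeros}, this proves (i) and (iv). If all zeros of $P^0$ are nondegenerate, they are finite in number, and by \eqref{conv} $\hat P$ has exactly one zero near each of them. Lemma \ref{zeros} then gives $N_\ep=1$ when $k_a\le1$ on $\cA_2$. Together with Lemma \ref{alg}, it gives the product formula and the bound $\nu_a\le k_a!$ in (iii).

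It remains to prove the lower bounds. Let $\mathcal B=\{a\in\cA_2:k_a\ge2\}$ be nonempty. Denote by $\xi$ the rescaled variables belonging to $\mathcal B$, and by $\xi'$ the others. The function $\Phi=\sum_{a\in\mathcal B}V(a)\Phi_a$ tends to $-\infty$ at collisions and at infinity, and its critical set is compact. So, for large $C$, the set $\mathcal N=\{\Phi\ge-C\}$ is a compact manifold with boundary, and it is a deformation retract of the product of the ordered configuration spaces of $k_a$ points in $\R^2$, $a\in\mathcal B$. By Arnold \cite{Ar}, the configuration space of $k$ points has a nonzero product of $k-1$ cohomology classes of degree one. Hence the cup-length of $\mathcal N$ is at least $\ell=\sum_{\mathcal B}(k_a-1)$.

The $\xi'$-part of $P^0$ has a nondegenerate zero by Lemma \ref{zeros}. By \eqref{conv}, the $\xi'$-part of the equation $\hat P=0$ has a $C^1$ solution $\xi'=\xi'(\xi)$ near this zero, for all $\xi\in\mathcal N$. Put $\tilde K(\xi)=K(\xi,\xi'(\xi))$. Since $\nabla K=\cF$, the function $\tilde K$ is $C^2$, its critical points are zeros of $\cF$, and
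\[
\nabla_{\xi_j}\tilde K=2\pi\kappa_jQ(a)\hat P_j\to2\pi\nabla_{\xi_j}\Phi\qquad\text{uniformly on }\mathcal N .
\]
Thus $\nabla\tilde K$ points into $\mathcal N$ on $\partial\mathcal N$. By Lusternik--Schnirelmann theory, $\tilde K$ has either infinitely many critical points or at least $\ell+1$ critical values. As $K$ is invariant under permutations, $N_\ep\ge\ell+1$. The same argument applied to $\Phi_a$ gives $\nu_a\ge k_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C}]
For the flow \eqref{flow} we have $\dv(b\mathbf v_\ep)=0$ and
\[
(\mathbf v_\ep\cdot\nabla)\mathbf v_\ep=\nabla\frac{|\mathbf v_\ep|^2}2+\frac{\om_\ep}b\nabla(u-qL)=-\nabla h_\ep .
\]
The boundary condition follows from $u=0$ on $\partial\Om$. So Theorem \ref{T1} follows from Theorems \ref{T2} and \ref{T3}.

If $\cA_2=\emptyset$, there is exactly one solution for each $\mathbf k$ with $\sum k_a=m$ and $k_a\le1$ on $\cA_0$, and no other solution with $m$ cores. The number of such $\mathbf k$ is the stated coefficient. Finally, $\dv(\nabla q/b)=0$ means $\Delta Q=WQ$. If $W\ge0$, then $Q$ has no nondegenerate interior maximum.
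\end{proof}

\section{Further Results}

In this section (ND) is not assumed. Let $D$ be relatively open in $\bar\Om$ with $\partial'D\cap\cA=\emptyset$. There are $c,\eta_0>0$ such that
\begin{equation}\label{nz}
\Bigl|\nabla Q-\eta\frac{\nabla d}d\Bigr|\ge c\quad\text{on }\partial'D\cap\Om,\qquad0\le\eta\le\eta_0 .
\end{equation}
Indeed, otherwise a limit point of counterexamples with $\eta\to0$ would be admissible. Since $\nabla V=2Q\nabla Q$, it follows that $\ind(D)$ is well defined, and that it can be computed with $Q$ in place of $V$.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $m=\sum k_l$. Assign to each $j\le m$ a set $D_{l(j)}$, using each $D_l$ exactly $k_l$ times. Put
\[
\mathcal O_j=\{(z_1,\dots,z_j):z_i\in D_{l(i)}\cap\Om,\ \de(z_1,\dots,z_j)>L^{-2}\}.
\]
We shall prove that, for small $\ep$,
\begin{equation}\label{deg}
\deg(P,\mathcal O_m,0)=\prod_l\ind(D_l)\bigl(\ind(D_l)-1\bigr)\cdots\bigl(\ind(D_l)-k_l+1\bigr).
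\end{equation}
The right side is nonzero by assumption, so Proposition \ref{corr} and Lemma \ref{apr} then give the theorem.

Let
\[
Y_j=L\nabla Q(z_j)-\sum_{i\le j}\nabla_1G_{ji}(z_j,z_i).
\]
By \eqref{F1}, the zeros of the linear homotopy from $P$ to $Y$ satisfy the assumptions of Lemma \ref{apr}. So none of them lies on $\partial\mathcal O_m$, and it suffices to compute the degree of $Y$. Note that $Y_j$ depends only on $z_1,\dots,z_j$.

Let $(z_1,\dots,z_{j-1})\in\mathcal O_{j-1}$ be a zero of $(Y_1,\dots,Y_{j-1})$. By Lemma \ref{apr}, these points are at distance at least $c/L$ from each other and from $\partial\Om$, and at distance at least $c$ from every $\partial'D_l$. Put $D=D_{l(j)}$. The fibre of $\mathcal O_j$ over this zero is $D\cap\{d>L^{-2}\}$, with the discs of radius $L^{-2}$ about the $z_i\in D$, $i<j$, removed.

By Lemma \ref{green}, $\nabla_1H(z,z)=\frac{\nabla d}{2d}+O(1)$. Compare $Y_j$, as a function of $z_j$, with $Y^0=L\nabla Q-\frac{\nabla d}{2d}$.
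\begin{itemize}
\item On $\partial'D$ we have $Y_j-Y^0=O(1)$, and $|Y^0|\ge cL$ by \eqref{nz}.
\item On $\{d=L^{-2}\}$ we have $Y_j-Y^0=O(L)$ and $|Y^0|\ge cL^2$.
\item On the circle about $z_i$ we have $Y_j=\frac{z_j-z_i}{|z_j-z_i|^2}+O(L)$, so the winding number is $1$.
\end{itemize}
Hence the degree of $Y_j$ on the fibre is
\[
n_j=\ind(D)-\#\{i<j:l(i)=l(j)\}.
\]
This number is the same over every zero, and therefore over nearby points. Perturb $(Y_1,\dots,Y_{j-1})$ slightly so that its zeros are regular. The product formula then shows that the degree of $(Y_1,\dots,Y_j)$ on $\mathcal O_j$ is $n_j$ times that of $(Y_1,\dots,Y_{j-1})$ on $\mathcal O_{j-1}$. By induction we obtain \eqref{deg}.
\end{proof}

Let us verify the indices used in Remark \ref{R1}. The field $\nabla V-\eta\nabla d/d$ points outwards near $\partial\Om$, so $\ind(\bar\Om)=\chi(\Om)$.

Let $a$ be a strict local minimum of $V$ in $\bar\Om$. Take a regular value of both $V$ and $V|_{\partial\Om}$ slightly above $V(a)$. Let $D$ be the component of the corresponding sublevel set which contains $a$, with its holes filled in. This is a small topological disc bounded by level arcs of $V$ and possibly by arcs of $\partial\Om$, which meet transversally. In particular $\partial'D\cap\cA=\emptyset$. Choose a vector field $X$ with $X\cdot\nabla V>0$ on the level arcs and $X\cdot\nabla d<0$ on the arcs of $\partial\Om$, corners included. For $\rho\ll\eta\ll1$, the field $X$ points out of the disc $D\cap\{d>\rho\}$, and $X\cdot(\nabla V-\eta\nabla d/d)>0$ on the boundary of this disc. Hence $\ind(D)=1$.

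For a strict interior maximum we use a superlevel set in the same way. A diagonal argument over shrinking neighbourhoods gives solutions whose cores shrink to the prescribed points.

\begin{rem}\rm
The proofs use only that $g$ in \eqref{Pv} is smooth and positive. They therefore apply to the problem of \cite{CW1,CW2},
\[
-\ep^2\dv(\mathsf K(x)\nabla u)=(u-qL)_+^p\quad\text{in }\Om,\qquad u=0\quad\text{on }\partial\Om,
\]
where $\mathsf K$ is smooth, symmetric and positive definite on $\bar\Om$. Indeed, in global isothermal coordinates for $\mathsf K^{-1}$, the operator is a positive multiple of $\dv(\sqrt{\det\mathsf K}\,\nabla)$, and we arrive at \eqref{Pv} with $Q^2=q^2\sqrt{\det\mathsf K}$. Theorems \ref{T2}, \ref{T3} and \ref{T4} hold in these coordinates with $V=q^2\sqrt{\det\mathsf K}$, each core having limit circulation $2\pi q\sqrt{\det\mathsf K}$.
\end{rem}

\section{Technical Estimates}

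For $a\in\Om$, the chart at $a$ is the translation taking $a$ to $0$, and $\iota=0$. For $a\in\partial\Om$, we put $\iota=1$ and take a conformal map $\zeta$ of a neighbourhood of $a$ in $\bar\Om$ onto an upper half-disc, with $\zeta(a)=0$ and $|\zeta'(a)|=1$, which sends $\partial\Om$ to the real axis. Such a map exists and is smooth up to the boundary, by the Riemann mapping theorem and the Kellogg--Warschawski theorem. The function $\ln\frac{|\zeta(x)-\zeta(y)|}{|x-y|}$ is smooth. In the chart, $G$ is a fundamental solution of $-\Delta+\tilde W$ with $\tilde W=W/|\zeta'|^2$.

\begin{lem}\label{green}
Let $\Upsilon(x)=\frac14|x|^2(1-\ln|x|)$. In the chart at $a$, for $x,y$ near $0$,
\begin{equation}\label{par}
\begin{split}
G(x,y)&=-\ln|x-y|+\iota\ln|x-\bar y|+\mathcal R(x,y),\\
\mathcal R(x,y)&=\tilde W(y)\bigl(\Upsilon(x-y)-\iota\Upsilon(x-\bar y)\bigr)+S(x,y),
\end{split}
\end{equation}
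where $S$ is $C^2$ up to the boundary. In particular $\mathcal R$ is $C^1$ up to the boundary. If $X$ is a smooth vector field and $T=X(x)\cdot\nabla_x+X(y)\cdot\nabla_y$, then $T\mathcal R$ is $C^1$ for interior $x,y$, and
\begin{equation}\label{R2}
|D^2\mathcal R|\le C\bigl(1+\bigl|\ln|x-y|\bigr|\bigr),\qquad|\nabla T\mathcal R|\le C\bigl(1+|\ln d(x)|\bigr).
\end{equation}
In the original coordinates, \eqref{G1} and \eqref{G2} hold, and
\[
|D^2G|\le C|x-y|^{-2},\qquad|\nabla(\nabla_x+\nabla_y)H|\le Cd(x)^{-2}.
\]
\end{lem}
\begin{proof}
Let $E=-\ln|x-y|+\iota\ln|x-\bar y|$ and $E_1=\tilde W(y)(\Upsilon(x-y)-\iota\Upsilon(x-\bar y))$. If $\iota=1$, both vanish for $x$ on the real axis. Since $\Delta\Upsilon=-\ln|x|$,
\[
(-\Delta_x+\tilde W)(E+E_1)=2\pi\de_y+(\tilde W(x)-\tilde W(y))E+\tilde W(x)E_1 .
\]
Let $\chi$ be a cut-off function in the chart, equal to $1$ near $0$, and put $S=G-\chi(x)(E+E_1)$. For $y$ near $0$, the function $S(\cdot,y)$ vanishes on $\partial\Om$ and solves $(-\Delta+W)S=F(\cdot,y)$ in $\Om$, where $F$ is continuous and is smooth for $x\neq y$. Since $|x-y|\le|x-\bar y|$ when $\iota=1$, the first derivatives of $F$ in $(x,y)$ are $O(1+|\ln|x-y||)$, and the second derivatives are $O(|x-y|^{-1})$.

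Hence $y\mapsto F(\cdot,y)$ is continuous into $W^{1,4}$, is $C^1$ into $L^4$, and is $C^2$ into $L^{3/2}$. By the $L^r$ estimates and the Sobolev embedding, $y\mapsto S(\cdot,y)$ is continuous into $C^2(\bar\Om)$, is $C^1$ into $C^1(\bar\Om)$, and is $C^2$ into $C(\bar\Om)$. So $S$ is $C^2$ in $(x,y)$.

The first inequality in \eqref{R2} is now clear. For the second, $T\Upsilon(x-y)=(X(x)-X(y))\cdot\nabla\Upsilon(x-y)$ is $C^1$, and $|x-\bar y|\ge c\,d(x)$ when $\iota=1$.

The remaining estimates follow from \eqref{par} by covering $\bar\Om$ with finitely many charts, since $G$ is smooth up to the boundary away from the diagonal. For \eqref{G1} we use that $|x-\bar y|$ is comparable to $|x-y|+d(x)$. For \eqref{G2} we use $G\ge0$ and $\partial_tE=2y_2/|x-y|^2$ on the real axis.
\end{proof}

\begin{lem}\label{alg}
For each $k\ge2$ there is a finite set $\Lambda_k\subset(0,1]$ with the following property. Let $A$ have eigenvalues $-\lambda_1\le-\lambda_2<0$ with $\lambda_2/\lambda_1\notin\Lambda_k$, and let $k_a=k$. Then all critical points of the function $\Phi_a$ in \eqref{Phi} are nondegenerate, and there are at most $k!$ of them up to permutations.
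\end{lem}
\begin{proof}
For $\mu\in\mathbb C$ consider the system
\begin{equation}\label{cx}
\sum_{i\ne j}\frac1{x_j-x_i}=x_j+\mu y_j,\qquad\sum_{i\ne j}\frac1{y_j-y_i}=y_j+\mu x_j,\qquad j=1,\dots,k.
\end{equation}
The unknowns $x,y\in\mathbb C^k$ each have distinct coordinates.

We first show that the solutions with $|\mu|\le\frac12$ form a compact set. Take a sequence of them, and suppose that $\rho=\max_j\{|x_j|,|y_j|\}\to\infty$, say $|x_1|=\rho$. Sum the first equation over $J=\{j:|x_j-x_1|=o(\rho)\}$. The terms with $i,j\in J$ cancel, so the left side is $O(1/\rho)$. The right side has modulus at least $(\frac12-o(1))\rho$, a contradiction. Thus the sequence is bounded.

Suppose next that $J=\{j:x_j\to x^*\}$ has $n\ge2$ elements. Multiply the first equation by $x_j-x^*$ and sum over $J$. We get $n(n-1)/2=o(1)$, which is false. The same applies to $y$, and compactness follows.

For $\mu=0$, the polynomial $\mathcal P(t)=\prod(t-x_j)$ satisfies $\mathcal P''-2t\mathcal P'+2k\mathcal P=0$, because the left side has degree less than $k$ and vanishes at each $x_j$. So $x$ and $y$ are orderings of the Hermite zeros. There are $(k!)^2$ solutions, and at each of them the Jacobian is real and negative definite. By compactness and the implicit function theorem, for small $|\mu|$ the system has exactly $(k!)^2$ solutions, all nondegenerate.

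Let $\mathcal X$ be the set of $\mu\in\mathbb C$ for which \eqref{cx} has a degenerate solution or more than $(k!)^2$ solutions. It is a union of projections of constructible sets, hence constructible by Chevalley's theorem. So it is finite or has finite complement. Since it misses a disc, it is finite.

Now let $\lambda_1>\lambda_2$, and identify $\R^2$ with $\mathbb C$ so that $A=-\operatorname{diag}(\lambda_1,\lambda_2)$. The equation $\nabla\Phi_a=0$ reads
\[
\sum_{i\ne j}\frac1{\xi_j-\xi_i}=\frac{\lambda_1-\lambda_2}2\,\xi_j+\frac{\lambda_1+\lambda_2}2\,\bar\xi_j .
\]
Thus $x=\sqrt{(\lambda_1-\lambda_2)/2}\,\xi$ and $y=\bar x$ solve \eqref{cx} with $\mu=\frac{\lambda_1+\lambda_2}{\lambda_1-\lambda_2}$. Up to invertible linear changes of variables, the Jacobian of \eqref{cx} at this point is the complexification of the Hessian of $\Phi_a$. We let $\Lambda_k$ consist of $1$ and of the finitely many ratios for which $\mu\in\mathcal X$. Since the $k!$ permutations act freely on the critical points, the lemma follows.
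\end{proof}

\end{document}
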